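\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Bounds on the masses and radiative widths of $S$- and $P$-wave $c,b$-mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\small\noindent
Two-sided bounds on the spin-averaged masses of the lowest $c\bar b$ multiplets are proved for the Schr\"odinger equation with an arbitrary flavour-independent concave confining potential. They follow from two new inequalities with optimal constants. For $m_b/m_c=3$ the measured levels give $6287\le M(1S)\le6345$ MeV and $6747\le M(1P)\le6772$ MeV. The first interval is three times narrower than the earlier rigorous one. The $1P\to\gamma\,1S$ widths are bounded to about $\pm20\%$. Relativistic corrections are not included.}
\end{abstract}

\noindent{\bf 1. Introduction}\\

The masses and radiative widths of heavy mesons are usually calculated from an interaction of an assumed form with fitted parameters. Gerasyuta and Durnev [1] obtained the lowest $S$- and $P$-wave multiplets of $c,b$-mesons in this way, using the dispersion $N/D$ method. Their $c\bar b$ masses correspond to spin averages of 6458 and 7020 MeV. Potential models [2--5] place the $P$-wave multiplet much lower, near 6750 MeV. A fit, however, gives no bound on the error caused by the choice of the interaction.

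The $c\bar b$ levels are now being measured. ATLAS has found the $B_c^*$ meson at 6339.0 MeV [6]. LHCb has observed a $B_c(1P)$ structure with effective peaks at 6705 and 6752 MeV, but has not resolved the four states [7]. Lattice QCD gives $6712(18)(7)$ and $6736(17)(7)$ MeV for the scalar state and one axial state [8]. The weak-coupling calculation has reached N$^3$LL accuracy [9].

Results that do not depend on the form of the potential are much weaker. Flavour independence gives $2M^{bc}\ge M^{bb}+M^{cc}$ [10, 11], that is, $M(1S)\ge6257$ MeV and $M(1P)\ge6713$ MeV. Bagan {\em et al.} [12] obtained $M(1S)\le6.43$ GeV at $m_b/m_c=3$ for concave potentials with a positive Laplacian. Their paper is the closest to the present one. We know of no later rigorous improvement of this interval, and of no comparable upper bound for the $P$-wave. The known inequalities are reviewed in [13, 14]; a recent phenomenological use of concavity is [15].

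Apart from confinement and regularity at the origin, we assume only that the potential is concave. For the static potential this property is a theorem of lattice gauge theory [16, 17]. We show that it allows a change of the orbital momentum to be compared with a change of the quark masses. In particular, the binding energy of the $b\bar b$ $D$-wave level controls that of the $c\bar b$ $P$-wave level.

The method of counting the sign changes of a Wronskian comes from [13, 18--20], where the reference potentials are the Coulomb and oscillator ones. An approximate exchange of mass for orbital momentum is familiar from envelope theory [21]. The new step is an exact comparison with the linear potential, which is the extreme case of a concave one.

In Section 2 the inequalities are proved and applied to the masses (Tables 1, 2). Section 3 treats the radiative widths (Tables 3, 4). The Conclusion states the limits of the results.\\

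\noindent{\bf 2. Comparison method for concave potentials}\\

The radial Hamiltonian and the meson mass are
\begin{equation}
H_\ell=\lambda\Bigl(-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}\Bigr)+V(r),\qquad
M_\ell=m_1+m_2+E_\ell(\lambda).
\end{equation}
Here $\lambda=1/(2m_1)+1/(2m_2)$ and $E_\ell$ is the lowest eigenvalue. Spin-dependent forces have zero trace over a multiplet, so to first order in them $M_\ell$ is the spin-averaged mass.

The potential $V$ is the same for all flavours. It is concave, it tends to $+\infty$ as $r\to\infty$, and $rV(r)$ is bounded near $r=0$. It is therefore strictly increasing. The normalized ground state $u>0$ behaves as $r^{\ell+1}$ at the origin, and $u,u'$ decrease faster than any exponential.

We allow all real $\ell\ge0$. By Hardy's inequality the form domain does not depend on $\ell$, and the Feynman--Hellmann theorem gives
\begin{equation}\label{FH}
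\lambda\frac{\partial E_\ell}{\partial\lambda}=\lambda\langle{\bf p}^2\rangle\equiv T_\ell,\qquad
\frac{\partial E_\ell}{\partial\ell}=\lambda(2\ell+1)\langle r^{-2}\rangle .
\end{equation}
It is known [22] that $E_\ell$ is a concave function of $\lambda^{1/3}$. Indeed, a dilatation turns $s^3{\bf p}^2+V(r)$ into $s{\bf p}^2+V(sr)$. Every expectation value of the latter operator is concave in $s$, and so is their infimum.

Let $\varepsilon_\ell$ be the lowest eigenvalue for $\lambda=1$, $V=r$. The tabulated values [23] are $\varepsilon_0=2.3381$, $\varepsilon_1=3.3613$, $\varepsilon_2=4.2482$. We put
\[
\Delta_\ell=E_{\ell+1}-E_\ell,\qquad \xi_\ell=\frac{\varepsilon_{\ell+1}}{\varepsilon_\ell}-1,\qquad \xi_0=0.4376,\quad\xi_1=0.2639 .
\]
{\em For every potential of the above class, every $\lambda>0$ and every $\ell\ge0$,}
\begin{equation}\label{A}
E_{\ell+1}(\lambda)\ge E_\ell\bigl((1+\xi_\ell)^3\lambda\bigr),
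\end{equation}
\begin{equation}\label{B}
\Delta_\ell(\lambda)\le3\xi_\ell\,T_\ell(\lambda).
\end{equation}
For $V=\kappa r$ one has $E_\ell=3T_\ell=\varepsilon_\ell(\kappa^2\lambda)^{1/3}$, and both relations are equalities. The constants are thus optimal. Inequality (\ref{B}) gives $T_0\ge0.7617\Delta_0$. This is the sharp form, for concave potentials, of the Bertlmann--Martin inequality $T_0\ge\frac34\Delta_0$ [10].

The proof uses an elementary sign rule. We say that a function has the signs $(+,-)$ if it is nonnegative up to some point and nonpositive after it. Longer patterns are defined in the same way, and some of the intervals may be empty. Let $F$ vanish at both ends of an interval. If $F'$ has the signs $(+,-)$, then $F\ge0$; if in addition $F'$ has only one zero, then $F>0$ inside. If $F'$ has the signs $(-,+,-)$, then $F$ has the signs $(-,+)$. Both statements hold with all signs reversed.

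\begin{center}{\em The linear potential}\end{center}

Let $w$ be the ground state for $\lambda=1$, $V=r$, and put
\[
z=\ell+1-rw'/w,\qquad q=z'/r .
\]
At the origin $z=O(r^2)$ and $q$ is smooth. At infinity $w\sim{\rm const}\cdot r^{-1/4}\exp(-\frac23r^{3/2}+\varepsilon_\ell r^{1/2})$ and $z\sim r^{3/2}$. This makes the boundary values used below vanish. The Schr\"odinger equation gives
\begin{equation}\label{ric}
rz'=z^2-(2\ell+1)z+r^2(\varepsilon_\ell-r),\qquad
rq'=(2z-2\ell-3)q+2\varepsilon_\ell-3r .
\end{equation}
The second equation and its derivative can be written as
\begin{equation}\label{q}
(w^2z')'=w^2(2\varepsilon_\ell-3r),\qquad (r^2w^2q')'=rw^2(2rq^2-3).
\end{equation}
By the sign rule $z'>0$, so $z$ increases from $0$ to $\infty$ and $q>0$.

Suppose that $q'>0$ on some maximal interval. Then $r^2w^2q'$ vanishes at its ends, and $2rq^2-3$ increases on it. The sign rule gives $q'\le0$ there, a contradiction. Hence $q$ is nonincreasing.

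Let a tilde denote the same functions for $\ell+1$. Put $g=\tilde w/w$, $\zeta=z-\tilde z$ and $\Delta_w=\varepsilon_{\ell+1}-\varepsilon_\ell$, so that $rg'/g=1+\zeta$. Subtracting the two Schr\"odinger equations, and also the two equations (\ref{ric}) for $q$ and $\tilde q$, we obtain
\begin{equation}\label{g}
(w^2g')'=w^2g\Bigl(\frac{2\ell+2}{r^2}-\Delta_w\Bigr),\qquad
(\tilde w^2\zeta')'=2\tilde w^2\bigl[(1+\zeta)q-\Delta_w\bigr].
\end{equation}
The first equation gives $g'>0$, that is, $1+\zeta>0$. On a maximal interval where $\zeta'<0$ the square bracket would decrease, and the sign rule would give $\zeta'\ge0$ there. Hence $\zeta'\ge0$ everywhere. Since $\zeta(0)=0$, we have $\zeta\ge0$, and $g/r$ is nondecreasing. Consequently
\begin{equation}\label{Phi}
\Phi\equiv\frac{gg'}{z'}=\Bigl(\frac gr\Bigr)^2\,\frac{1+\zeta}{q}\quad\mbox{is nondecreasing.}
\end{equation}

\begin{center}{\em Comparison of the wave functions}\end{center}

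Let $w_\kappa$ be the ground state in the potential $\kappa r$, with energy $E_\kappa$ and with the same $\lambda,\ell$ as $u$. The Wronskian $\Omega=u'w_\kappa-uw_\kappa'$ vanishes at $0$ and $\infty$, and
\[
\lambda\Omega'=(V-\kappa r-E_\ell+E_\kappa)\,uw_\kappa .
\]
The bracket is concave, so it has the signs $(-,+,-)$. Therefore
\begin{equation}\label{U}
(u/w_\kappa)'\ \mbox{ has the signs }(-,+)\ \mbox{ for every }\kappa>0 .
\end{equation}

Put $Z=\ell+1-ru'/u$. From $\lambda(r^\ell uZ)'=r^{\ell+1}u\,(E_\ell-V)$ and the sign rule we have $Z>0$. Define the function $h$ on $(0,\infty)$ by $rz'=h(z)$. The function $z_\kappa(r)=z((\kappa/\lambda)^{1/3}r)$, which corresponds to $w_\kappa$, obeys the same relation.

For a given point $r_1$ choose $\kappa$ so that $z_\kappa(r_1)=Z(r_1)$. Then $\Omega=uw_\kappa(z_\kappa-Z)/r$ vanishes at $r_1$. By (\ref{U}) it cannot pass from positive to negative values, so $\Omega'(r_1)\ge0$. As $r_1$ is arbitrary,
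\begin{equation}\label{Z}
rZ'\le h(Z)\quad\mbox{for all }r>0 .
\end{equation}

\begin{center}{\em Proof of inequality (\ref{A})}\end{center}

Let $x=\ln r$, and let a dot denote $d/dx$. Put $\gamma=\ell+\frac12$, $\chi=u/\sqrt r$ and $\psi=w/\sqrt r$. Then $\dot\chi=(\gamma-Z)\chi$, $\dot\psi=(\gamma-z)\psi$, and
\begin{equation}\label{mom}
\langle r^{-2}\rangle_u=\int\chi^2dx,\qquad
\langle{\bf p}^2\rangle_u=\int\bigl[(\gamma-Z)^2+\gamma^2\bigr]\chi^2dx .
\end{equation}
We define
\[
c=\frac{\int(\gamma-z)^2\psi^2dx}{\int\psi^2dx},\qquad
Y(x)=\psi^{-2}\int_{-\infty}^x\bigl[c-(\gamma-z)^2\bigr]\psi^2dx' ,
\]
so that
\begin{equation}\label{Y}
\dot Y+2(\gamma-z)Y=c-(\gamma-z)^2 .
\end{equation}
Put $N=Y+\gamma-z$. Using $\ddot\psi=[\gamma^2+r^2(r-\varepsilon_\ell)]\psi$ and the derivative of (\ref{Y}), we find
\[
\frac{d}{dx}(\psi^2N)=\psi^2\bigl[c+\gamma^2+r^2(r-\varepsilon_\ell)\bigr],\qquad
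\frac{d}{dx}(\psi^2\dot Y)=2\dot z\,\psi^2N .
\]
By the choice of $c$, both $\psi^2N$ and $\psi^2\dot Y$ vanish at $x=\pm\infty$. The square bracket first decreases and then increases, so it has the signs $(+,-,+)$. Hence $N$ has the signs $(+,-)$, and then $\dot Y\ge0$.

Thus $Y=y(z)$ with a nondecreasing function $y$, and (\ref{Y}) reads
\[
y'(z)h(z)+2(\gamma-z)y(z)=c-(\gamma-z)^2,\qquad 0<z<\infty .
\]
Together with (\ref{Z}) this gives
\begin{equation}\label{ineq}
\frac{d}{dx}\bigl[y(Z)\chi^2\bigr]\le\bigl[c-(\gamma-Z)^2\bigr]\chi^2 .
\end{equation}
The limit $y(0)=(c-\gamma^2)/(2\gamma)$ is finite. For large $z$ we have $N<0$, that is, $y(z)<z-\gamma$. Therefore $y(Z)\chi^2$ vanishes at $x=\pm\infty$. Integrating (\ref{ineq}) and using (\ref{mom}), we obtain
\begin{equation}\label{ratio}
\frac{\langle{\bf p}^2\rangle_u}{\langle r^{-2}\rangle_u}\le c+\gamma^2=
\frac{\langle{\bf p}^2\rangle_w}{\langle r^{-2}\rangle_w}
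=\frac{(2\ell+1)\,\varepsilon_\ell}{3\,d\varepsilon_\ell/d\ell}.
\end{equation}
The last equality is (\ref{FH}) for the linear potential.

Now let the orbital momentum $t$ run from $\ell$ to $\ell+1$ along the curve $\lambda_t=\lambda(\varepsilon_{\ell+1}/\varepsilon_t)^3$. By (\ref{FH}) and (\ref{ratio}),
\[
\frac{d}{dt}E_t(\lambda_t)=\lambda_t\Bigl[(2t+1)\langle r^{-2}\rangle-\frac{3}{\varepsilon_t}\frac{d\varepsilon_t}{dt}\langle{\bf p}^2\rangle\Bigr]\ge0 .
\]
Comparison of the two ends of the curve gives (\ref{A}).

\begin{center}{\em Proof of inequality (\ref{B})}\end{center}

Choose $\kappa$ so that $u$ and $w_\kappa$ have the same $\langle r\rangle$, and take units in which $\lambda=\kappa=1$. Then $\langle r\rangle_u=2\varepsilon_\ell/3$. With $u$ as a trial function for the linear potential we get $T_\ell+\langle r\rangle_u\ge\varepsilon_\ell$, so $T_\ell\ge\varepsilon_\ell/3$. It remains to show that $\Delta_\ell\le\Delta_w=\xi_\ell\varepsilon_\ell$.

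Put $\varphi=u^2/w^2$. Integration by parts and (\ref{q}) give
\begin{equation}\label{zero}
\int w^2z'\varphi'\,dr=\int u^2(3r-2\varepsilon_\ell)\,dr=0 .
\end{equation}
The function $g$ grows only as $\exp(\Delta_w\sqrt r)$, so $gu$ is an admissible trial function for $H_{\ell+1}$. With the help of (\ref{g}),
\begin{align*}
\langle gu|H_{\ell+1}-E_\ell-\Delta_w|gu\rangle
&=\int u^2\Bigl[g'^2+\frac{2\ell+2}{r^2}g^2-\Delta_wg^2\Bigr]dr\\
&=\int\varphi\,(w^2gg')'dr=-\int\Phi\,w^2z'\varphi'\,dr .
\end{align*}
If $\varphi'$ has one sign, it vanishes by (\ref{zero}), and so does the last integral. Otherwise, by (\ref{U}), $\varphi'$ changes from $-$ to $+$ at some $r_0$. Equation (\ref{zero}) allows us to replace $\Phi$ by $\Phi-\Phi(r_0)$, and the integrand is then nonnegative by (\ref{Phi}). In both cases the expectation value is nonpositive. Hence $\Delta_\ell\le\Delta_w$, and (\ref{B}) is proved.

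Inequality (\ref{A}) also bounds the kinetic energy from above. By (\ref{A}) and the concavity in $\lambda^{1/3}$,
\begin{equation}\label{Tup}
\Delta_\ell(\lambda)\ge E_{\ell+1}(\lambda)-E_{\ell+1}\Bigl(\frac{\lambda}{(1+\xi_\ell)^3}\Bigr)\ge\frac{3\xi_\ell}{1+\xi_\ell}\,T_{\ell+1}(\lambda).
\end{equation}
Combining (\ref{Tup}) with (\ref{B}), we obtain the optimal bound on successive spacings:
\[
\frac{\Delta_{\ell+1}}{\Delta_\ell}\le\frac{\varepsilon_{\ell+2}-\varepsilon_{\ell+1}}{\varepsilon_{\ell+1}-\varepsilon_\ell}\qquad(=0.867\ \mbox{ for }\ell=0).
\]
The earlier bound, valid in the wider class of potentials concave in $r^2$, is 1 [19].

\begin{center}{\em Masses of the $c\bar b$-mesons}\end{center}

We put $\rho=m_b/m_c$, $d=m_b-m_c$ and ${\cal E}_\ell(s)=E_\ell(s^3/m_b)$. The $b\bar b$, $c\bar b$ and $c\bar c$ systems correspond to $s=1$, $\sigma$ and $\tau$, where
\[
\sigma=\Bigl(\frac{1+\rho}2\Bigr)^{1/3},\qquad\tau=\rho^{1/3}.
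\]
We assume $\tau\ge1+\xi_1$, which holds for $\rho\ge2.02$, and introduce
\[
\theta=\frac{\sigma-1}{\tau-1}-\frac12>0,\qquad A=\frac{\Delta_1^{bb}}{\xi_1},\qquad B_\ell=\frac{\Delta_\ell^{cc}}{\xi_\ell\tau}.
\]
Note that ${\cal E}_\ell(\tau)-{\cal E}_\ell(1)=2d-M_\ell^{bb}+M_\ell^{cc}$. The concave function ${\cal E}_\ell$ lies above its chord, so
\begin{equation}\label{I}
M_\ell^{bc}\ge\tfrac12(M_\ell^{bb}+M_\ell^{cc})+\theta\,(2d-M_\ell^{bb}+M_\ell^{cc}).
\end{equation}
Since $s{\cal E}_\ell'=3T_\ell$, inequality (\ref{B}) gives ${\cal E}_\ell'(s)\ge{\cal E}_\ell'(\tau)\ge B_\ell$ for $s\le\tau$. Integrating from $\sigma$ to $\tau$, as in [12], we find
\begin{equation}\label{II}
M_\ell^{bc}\le M_\ell^{cc}+d-B_\ell(\tau-\sigma).
\end{equation}
Inequality (\ref{A}) gives ${\cal E}_1(1+\xi_1)-{\cal E}_1(1)\le A\xi_1$. By concavity, ${\cal E}_1(s)-{\cal E}_1(1)\le A(s-1)$ for $s\ge1+\xi_1$. Taking $s=\tau$, and using also ${\cal E}_1'\ge B_1$, we get
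\begin{equation}\label{d}
B_1(\tau-1)\le2d-M_1^{bb}+M_1^{cc}\le A(\tau-1).
\end{equation}
In the same way,
\begin{equation}\label{III}
{\cal E}_1(\sigma)-{\cal E}_1(1)\le U\equiv
\begin{cases}A(\sigma-1),&\sigma\ge1+\xi_1,\\
A\xi_1-B_1(1+\xi_1-\sigma),&\sigma\le1+\xi_1.\end{cases}
\end{equation}
The left-hand side of (\ref{III}) equals $M_1^{bc}-M_1^{bb}+d$.

The $S$-wave interval follows by inserting (\ref{d}) into (\ref{I}) and (\ref{II}) with $\ell=0$. It uses no $c\bar b$ data.

For the $P$-wave upper bound we add (\ref{III}) and (\ref{II}) with $\ell=1$, and $d$ cancels. For the lower bound we read (\ref{II}) with $\ell=0$ as a bound on $d$, and insert it into (\ref{I}) with $\ell=1$. With $\bar M=\frac12(M_1^{bb}+M_1^{cc})$, the result is
\begin{align}
M_1^{bc}&\le\bar M+\tfrac12\bigl[U-B_1(\tau-\sigma)\bigr],\label{Pup}\\
M_1^{bc}&\ge\bar M+\theta\bigl[2(M_0^{bc}-M_0^{cc})-M_1^{bb}+M_1^{cc}+2B_0(\tau-\sigma)\bigr].\label{Plow}
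\end{align}
Apart from $\rho$, these bounds contain only meson masses. For a linear potential all the steps are equalities, and both intervals shrink to points.\\

\noindent The numerical results:

The input masses are listed in Table 1. All the numbers below follow from them by direct substitution. For $\rho=3$, the value used in [1, 12], inequalities (\ref{Pup}) and (\ref{Plow}) become
\begin{align*}
M_1^{bc}&\le\tfrac12(M_2^{bb}+M_1^{cc})-0.2447\,\Delta_1^{cc},\\
M_1^{bc}&\ge\bar M+0.0877\bigl[2(M_0^{bc}-M_0^{cc})-M_1^{bb}+M_1^{cc}+0.5778\,\Delta_0^{cc}\bigr].
\end{align*}
The two intervals are
\begin{equation}
6287\le M^{bc}(1S)\le6345\ \mbox{MeV},\qquad 6747\le M^{bc}(1P)\le6772\ \mbox{MeV}.
\end{equation}
The measured $S$-wave average, 6322.9 MeV, lies in the first one. Table 2 also gives the results for $\rho=2.8$ and $3.3$, the ratios of the Cornell and Buchm\"uller--Tye models [2].

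A potential need not reproduce the inputs exactly. In each of the two $P$-wave bounds at $\rho=3$, the absolute values of the coefficients of the masses add up to less than 1.5. If every input is reproduced to within $\eta$, each bound therefore moves by less than $1.5\eta$.\\

\noindent{\bf 3. Radiative decays of $P$-wave mesons}

$$1P\to\gamma\,1S$$
In the electric dipole approximation the width is [2]
\begin{equation}\label{G}
\Gamma=\frac49\,\alpha\,e_{\rm eff}^2\,k^3R^2,\qquad R=\int u_0\,r\,u_1\,dr,\qquad
e_{\rm eff}=\frac{m_2e_1-m_1e_2}{m_1+m_2},
\end{equation}
where $k$ is the photon energy, $u_0,u_1$ are the $1S$ and $1P$ wave functions, and $e_1,e_2$ are the charges of the quark and the antiquark. For a mixed $1^+$ state, (\ref{G}) is multiplied by the probability that its total quark spin equals that of the final meson.

Integration by parts gives the standard dipole sum rules
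\begin{equation}\label{SR}
\langle ru_0|H_1-E_0|ru_0\rangle=3\lambda,\qquad\langle ru_1|H_0-E_1|ru_1\rangle=-\lambda .
\end{equation}
Jackson [24] applied them to charmonium; see also [13]. Put $\omega=M(2S)-M(1S)$ and $\delta=M(2S)-M(1P)$. We assume $\delta\ge0$, as is the case in all three systems. The sum rules alone then restrict the oscillator strength $f=\Delta_0R^2/(3\lambda)$ to $\frac13\le f\le1$. The upper bounds on $T_1$ from Section 2 raise the lower limit, and no measured transition rate is needed.

We expand $ru_1$ in the eigenfunctions of $H_0$. The $1S$ state has weight $R^2$ and lies $\Delta_0$ below $E_1$. All the other states lie at least $\delta$ above $E_1$. The second sum rule gives
\[
-\lambda\ge-\Delta_0R^2+\delta\bigl(\langle r^2\rangle_1-R^2\bigr).
\]
The positivity of $\int(u_1'-2u_1/r+aru_1)^2dr$ for all real $a$ gives $\langle r^2\rangle_1\ge25\lambda/(4T_1)$. Therefore
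\begin{equation}\label{R}
\frac\lambda\omega\Bigl(1+\frac{25\,\delta}{4T_1}\Bigr)\le R^2\le\frac{3\lambda}{\Delta_0}.
\end{equation}
By (\ref{Tup}), $T_1\le1.0951\,\Delta_0$. We thus obtain a bound in terms of three levels of one system:
\begin{equation}\label{f}
\frac13+1.569\,\frac{M(2S)-M(1P)}{M(2S)-M(1S)}\le f\le1 .
\end{equation}
The numerical results:
$$\chi_{cJ}\to\gamma J/\psi,\qquad\chi_{bJ}\to\gamma\Upsilon$$
Inequality (\ref{f}) gives $f\ge0.718$ for charmonium and $f\ge0.655$ for bottomonium. The quark masses $m_c=d/(\rho-1)$ and $m_b=\rho m_c$ are fixed by the interval for $d$ in Table 2, so no new parameter appears. The widths are given in Table 3. All three measured $\chi_{cJ}$ widths lie within the bounds.
$$B_c(1P)\to\gamma B_c^{(*)}$$
Here $e_{\rm eff}=(2\rho-1)/(3\rho+3)$ and $\lambda=(\rho^2-1)/(2\rho d)$. Concavity and (\ref{III}) give a stronger bound on the kinetic energy:
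\[
T_1=\frac\sigma3\,{\cal E}_1'(\sigma)\le\frac{\sigma U}{3(\sigma-1)} .
\]
On each side of (\ref{R}) we take the least favourable values of $d$ and $M(1P)$ from Table 2. For $\rho=3$ we have $T_1\le422$ MeV, $\delta\ge125$ MeV, $\Delta_0\ge424$ MeV and $\omega=574$ MeV. Then
\begin{equation}
\Gamma=\Gamma_0\Bigl(\frac{k}{400\ \mbox{MeV}}\Bigr)^3,\qquad70\le\Gamma_0\le100\ \mbox{keV}.
\end{equation}
The results for the other mass ratios are given in Table 4.\\

\noindent{\bf 4. Conclusion}\\

The linear potential is extremal among concave potentials for the two relations (\ref{A}) and (\ref{B}). They bound the lowest $c\bar b$ multiplets and their dipole widths with one parameter, $m_b/m_c$, and without a fitted interaction. At $m_b/m_c=3$ the $S$-wave interval of [12] is reduced from 171 to 58 MeV, and the condition on the Laplacian is no longer needed. The $P$-wave average, which has not been measured, is confined to an interval of 25 MeV. It lies about 260 MeV below the value of [1]. The ratio of the upper to the lower bound on its radiative width is about 1.4, compared with 3 from the sum rules alone.

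These are theorems about the Hamiltonian (1), and they are not proved for full QCD. Relativistic corrections, flavour-dependent terms of the potential and the coupling to open-flavour channels are not bounded. The last effect matters most for the $c\bar c$ $D$-wave input, which lies above the $D\bar D$ threshold and does not enter (\ref{Plow}). The half-width of the $P$-wave interval is smaller than the errors of the individual lattice masses [8], but it does not include these effects, so we do not claim a higher physical accuracy than the lattice. The fine structure and the heavy-light mesons, which are also treated in [1], remain outside the method.

The bounds can be tested once the four $B_c(1P)$ states are resolved. An average outside an interval of Table 2 would exclude every flavour-independent concave potential that reproduces the input levels with that mass ratio.

\newpage
\noindent{\bf References}

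\begin{enumerate}\itemsep0pt
\item S. M. Gerasyuta and M. A. Durnev, {\em Spectroscopy of new c,b-mesons}, arXiv preprint (September 2007).
\item E. J. Eichten and C. Quigg, Phys. Rev. D {\bf 49}, 5845 (1994).
\item D. Ebert, R. N. Faustov and V. O. Galkin, Phys. Rev. D {\bf 67}, 014027 (2003).
\item S. Godfrey, Phys. Rev. D {\bf 70}, 054017 (2004).
\item C. Mony A. and R. Dhir, arXiv:2604.04846.
\item ATLAS Collaboration, Phys. Rev. Lett. {\bf 137}, 141901 (2026), arXiv:2605.16228.
\item LHCb Collaboration, R. Aaij {\em et al.}, arXiv:2507.02149.
\item N. Mathur, M. Padmanath and S. Mondal, Phys. Rev. Lett. {\bf 121}, 202002 (2018).
\item C. Peset, A. Pineda and J. Segovia, arXiv:1809.09124.
\item R. A. Bertlmann and A. Martin, Nucl. Phys. B {\bf 168}, 111 (1980).
\item S. Nussinov, Phys. Rev. Lett. {\bf 52}, 966 (1984).
\item E. Bagan, H. G. Dosch, P. Gosdzinsky, S. Narison and J.-M. Richard, hep-ph/9403208, Eqs. (2), (13), (14).
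\item H. Grosse and A. Martin, {\em Particle Physics and the Schr\"odinger Equation} (Cambridge University Press, 1997).
\item A. Martin, arXiv:0705.2353.
\item W.-X. Zhang, W.-N. Liu and D. Jia, arXiv:2604.00962.
\item E. Seiler, Phys. Rev. D {\bf 18}, 482 (1978).
\item C. Bachas, Phys. Rev. D {\bf 33}, 2723 (1986).
\item B. Baumgartner, H. Grosse and A. Martin, Phys. Lett. B {\bf 146}, 363 (1984); Nucl. Phys. B {\bf 254}, 528 (1985).
\item A. K. Common and A. Martin, Europhys. Lett. {\bf 4}, 1349 (1987).
\item A. K. Common, A. Martin and J. Stubbe, Commun. Math. Phys. {\bf 134}, 509 (1990); A. Martin and J. Stubbe, Nucl. Phys. B {\bf 367}, 158 (1991).
\item R. L. Hall, J. Math. Phys. {\bf 24}, 324 (1983).
\item A. K. Common and A. Martin, J. Math. Phys. {\bf 30}, 801 (1989).
\item E. Eichten, K. Gottfried, T. Kinoshita, K. D. Lane and T.-M. Yan, Phys. Rev. D {\bf 17}, 3090 (1978); C. Quigg and J. L. Rosner, Phys. Rep. {\bf 56}, 167 (1979).
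\item J. D. Jackson, Phys. Rev. Lett. {\bf 37}, 1107 (1976).
\item S. Navas {\em et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
\item LHCb Collaboration, R. Aaij {\em et al.}, Phys. Rev. Lett. {\bf 122}, 232001 (2019).
\end{enumerate}

\newpage
\noindent Table 1. Spin-averaged input masses (in MeV) [6, 25, 26].\\[8pt]
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $M_0=M(1S)$ & $M_1=M(1P)$ & $M_2=M(1D)$ & $M(2S)$\\
\hline
$c\bar c$ & 3068.7 & 3525.3 & 3822.5 & 3674.0\\
\hline
$c\bar b$ & 6322.9 & -- & -- & 6897.1\\
\hline
$b\bar b$ & 9445.0 & 9899.7 & 10163.7 & 10017.3\\
\hline
\end{tabular}\\[8pt]
The experimental errors are about 2 MeV or less. The $D$-wave multiplets are incomplete: we use the triplet average for $c\bar c$ and the $\Upsilon_2(1D)$ mass for $b\bar b$. The $B_c^*(2S)$ mass is the peak position 6841.2 MeV [26] plus the $1S$ splitting 64.5 MeV [6].\\[16pt]

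\noindent Table 2. Bounds on the spin-averaged $c\bar b$ masses and on $d=m_b-m_c$ (dimensional quantities in MeV).\\[8pt]
\begin{tabular}{|c|c|c|c|}
\hline
$\rho=m_b/m_c$ & 2.8 & 3.0 & 3.3\\
\hline
$\sigma$ & 1.2386 & 1.2599 & 1.2907\\
$\tau$ & 1.4095 & 1.4422 & 1.4888\\
$\theta$ & 0.0826 & 0.0877 & 0.0946\\
$B_0$ & 740 & 723 & 701\\
$B_1$ & 799 & 781 & 757\\
$U$ & 243.8 & 260.9 & 290.8\\
\hline
$M(1S)$ [12] & 6257--6412 & 6257--6428 & 6257--6453\\
$M(1S)$ [*] & 6284--6334 & 6287--6345 & 6292--6362\\
\hline
$M(1P)$ [10, 11] & $\ge6713$ & $\ge6713$ & $\ge6713$\\
$M(1P)$ [*] & 6744--6766 & 6747--6772 & 6751--6783\\
\hline
$d$ [*] & 3381--3392 & 3386--3408 & 3393--3432\\
\hline
\end{tabular}\\[8pt]
Rows marked [*] are derived here. The earlier bounds are evaluated with the inputs of Table 1. The lower limit on $d$ comes from (\ref{II}) with the measured $M_0^{bc}$, and the upper limit from (\ref{d}).\\[16pt]

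\noindent Table 3. Bounds on the widths of $\chi_{cJ}\to\gamma J/\psi$ and $\chi_{bJ}\to\gamma\Upsilon$ (in keV) for $\rho=3$.\\[8pt]
\begin{tabular}{|c|c|c|c|}
\hline
 & $0^{++}$ & $1^{++}$ & $2^{++}$\\
\hline
$c\bar c$ & 111--156 ($150\pm15$) & 236--330 ($290\pm20$) & 317--443 ($385\pm25$)\\
\hline
$b\bar b$ & 18--28 (--) & 23--35 (--) & 26--40 (--)\\
\hline
\end{tabular}\\[8pt]
The photon energies are the physical ones. Parentheses contain the rounded products of the measured total widths and branching fractions [25].\\[16pt]

\noindent Table 4. Bounds for the transition $B_c(1P)\to\gamma B_c^{(*)}$.\\[8pt]
\begin{tabular}{|c|c|c|c|}
\hline
$\rho$ & 2.8 & 3.0 & 3.3\\
\hline
$T_1$, MeV & $\le422$ & $\le422$ & $\le430$\\
\hline
$R^2$, GeV$^{-2}$ & 1.84--2.57 & 1.95--2.78 & 2.02--3.09\\
\hline
$\Gamma_0$, keV & 62--87 & 70--100 & 79--121\\
\hline
\end{tabular}

\end{document}
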